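\documentclass[a4paper,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\pr{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Subsheaves of finite type]{Subsheaves of finite type on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rydh proved that quasi-coherent sheaves on quasi-compact and quasi-separated
algebraic stacks are exhausted by their subsheaves of finite type. We give a
short proof that combines Serre's arguments for comodules with generic
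freeness. It uses neither pure morphisms nor \'etale d\'evissage.
\end{abstract}

\maketitle

\section{Introduction}

Many questions about quasi-coherent sheaves are settled by reducing them to
subsheaves of finite type. That there are enough such subsheaves is classical
for quasi-compact and quasi-separated schemes~\cite[\S6.9]{EGAI} and for
noetherian algebraic stacks~\cite[Prop.~15.4]{LMB}. The common generalization
is the main theorem of~\cite{Ryd16}, and the purpose of this paper is to give
it an elementary proof.

\begin{theorem*}[Rydh]
Let $\sF$ be a quasi-coherent sheaf on an algebraic stack $X$. If $X$ is
quasi-compact and quasi-separated, then $\sF$ is the directed union of its
quasi-coherent subsheaves of finite type.
\end{theorem*}

The original proof factors a smooth presentation through its space of
fiberwise connected components~\cite[6.8]{LMB}, \cite{Rom}. The \'etale factor
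is treated by \'etale d\'evissage and gluing~\cite{Ryd11,Ryd15}. The other
factor is pure, and is treated by extending to stacks the Raynaud--Gruson
theory of purity and projectivity~\cite{RG}. The only other proof that we know
of goes through absolute noetherian approximation~\cite{Ryd23}. It gives the
stronger conclusion that $\sF$ is a directed colimit of finitely presented
sheaves, which we do not reprove, but it relies on the same tools.

We work instead with a single, arbitrary, affine presentation
$p\colon \Spec A\to X$, and we start from two constructions that go back to
Serre. The first one finds the \emph{largest} subsheaf of $\sF$ whose pull-back
lies in a given submodule of $M=\Gamma(\Spec A,p^*\sF)$. This is how the
noetherian case is proved~\cite[\S1]{Ser}, \cite[Prop.~15.4]{LMB}. The second
one finds, for a projective $A$-algebra $B$, the \emph{smallest} submodule
$H\subseteq M$ such that $H\otimes_A B$ contains given elements, by taking their
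coefficients~\cite[Exp.~VIB, 11.8, 11.10.1]{SGA3}, \cite[Lem.~6.2]{Ryd16}. The
role of purity in~\cite{Ryd16} is to supply this projectivity.

The new observation is that projectivity is only needed on one stratum at a
time, where generic freeness provides it. Suppose that $M$ is already of finite
type outside $V(I)$. Then its quotient by a large finitely generated submodule
is $I$-power torsion, and to take coefficients in a torsion module it is enough
that $B$ is flat and $B/IB$ is free (Lemma~\ref{L:coefficients}). This lets us
shrink $\sF$, keeping any given section, so that it becomes of finite type on
one more stratum (Proposition~\ref{P:step}). As we shrink a sheaf that is
defined on all of $X$, there is nothing to glue.

In Section~\ref{S:free}, we prove two lemmas of commutative algebra. In
Section~\ref{S:maximal}, we recall the first of Serre's constructions.
Section~\ref{S:approx} contains the inductive step and the proof of the theorem.

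Our conventions are those of~\cite{Stacks}. In particular, quasi-separatedness
of $X$ means that its diagonal is quasi-compact and quasi-separated. For an
ideal $I\subseteq A$ we write $D(I)=\Spec A\smallsetminus V(I)$, and we call a
module \emph{$I$-power torsion} if each of its elements is killed by a power
of~$I$. Besides the definitions and flat descent, we use two standard results.
\begin{enumerate}
\item \emph{Generic freeness.} If $B$ is a finitely generated algebra over a
  noetherian domain $A$, then $B_f$ is a free $A_f$-module for some non-zero
  $f\in A$ \cite[Lem.~6.9.2]{EGAIV}.
\item \emph{Flat base change.} Push-forward along a representable,
  quasi-compact and quasi-separated morphism preserves quasi-coherence and, on
  quasi-coherent sheaves, commutes with flat base change. This is local on the
  target, so it is a statement about algebraic
  spaces~\cite[Tags 03M9, 073K]{Stacks}.
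\end{enumerate}

\section{Torsion modules and generic freeness}\label{S:free}

In this section, we adapt Serre's coefficient argument to torsion modules and
put generic freeness in the form that we need. When $B$ is flat over $A$ and
$Q'\subseteq Q$ are $A$-modules, we view $Q'\otimes_A B$ as a submodule of
$Q\otimes_A B$.

\begin{lemma}\label{L:coefficients}
Let $I$ be an ideal in a ring $A$ and let $B$ be a flat $A$-algebra such that
$B/IB$ is a free $A/I$-module. Let $Q$ be an $I$-power torsion $A$-module and
let $T\subseteq Q\otimes_A B$ be a finite subset. Then there is a smallest
submodule $Q_0\subseteq Q$ such that $T\subseteq Q_0\otimes_A B$, and $Q_0$ is
finitely generated.
\end{lemma}
\begin{proof}
Lift a basis of $B/IB$ to a family $(b_j)_{j\in J}$ in $B$. For an $A$-module
$P$, consider the natural map
\[
\theta_P\colon \bigoplus_{j\in J} P\longrightarrow P\otimes_A B,\qquad
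(x_j)\longmapsto \sum_j x_j\otimes b_j.
\]
It is bijective if $IP=0$. Both sides are exact in $P$, so by induction on $k$
and the five lemma, it is bijective if $I^kP=0$. Both sides commute with
directed unions, so it is bijective whenever $P$ is $I$-power torsion.

Thus every element of $Q\otimes_A B$ can be written uniquely as a finite sum
$\sum_j x_j\otimes b_j$. Since the same holds for every submodule
$Q'\subseteq Q$, the element lies in $Q'\otimes_A B$ exactly when all the $x_j$
lie in $Q'$. We take for $Q_0$ the submodule generated by the coefficients
$x_j$ of the elements of $T$.
\end{proof}

The torsion hypothesis is what rules out the following example.

\begin{example}[{\cite[Ex.~6.1]{Ryd16}}]
Take a discrete valuation ring $A$ with maximal ideal $I$ and fraction field
$K$, and put $B=A\times K$. Then $B$ is flat and $B/IB=A/I$. The element
$(0,1)$ lies in $I^k\otimes_A B$ for every $k$, so the conclusion of the lemma
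fails for $Q=A$.
\end{example}

\begin{lemma}\label{L:strata}
Let $B$ be a finitely presented algebra over a ring $A$. Then there are
elements $f_1,\dots,f_n\in A$ such that, with $I_k=(f_1,\dots,f_k)$ and $I_0=0$,
we have $I_n=A$ and $(B/I_{k-1}B)_{f_k}$ is a free $(A/I_{k-1})_{f_k}$-module
for $k=1,\dots,n$.
\end{lemma}
\begin{proof}
The algebra $B$ is the base change of a finitely generated algebra over a
finitely generated subring of $A$, and the conclusion is preserved by base
change. So we can assume that $A$ is noetherian.

Suppose that $f_1,\dots,f_{k-1}$ have been chosen and that
$\overline{A}=A/I_{k-1}$ is non-zero. Put $\overline{B}=B/I_{k-1}B$. There is a
non-zero $f\in\overline{A}$ such that $\overline{B}_f$ is free over
$\overline{A}_f$. Indeed, if $\overline{A}$ is not reduced, any non-zero
nilpotent element will do, as then $\overline{A}_f=0$. If $\overline{A}$ is
reduced, we first invert an element that lies in all minimal primes but one,
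which gives a domain, and then apply generic freeness. Let $f_k$ be a lift of
$f$. Then $I_{k-1}\subsetneq I_k$, so the process stops, and it stops with
$I_n=A$.
\end{proof}

\section{Existence of maximal subsheaves}\label{S:maximal}

From now on, $X$ is a quasi-compact and quasi-separated algebraic stack. We fix
a presentation of $X$ and describe subsheaves in terms of it.

\begin{notation}\label{N:setup}
Let $p\colon U=\Spec A\to X$ be smooth and surjective. The algebraic space
$R=U\times_X U$ is quasi-compact and quasi-separated, and hence so is the
representable morphism $p$. Choose an \'etale surjection $V=\Spec B\to R$ and
let $s,t\colon V\to U$ be its compositions with $\pr_1$ and $\pr_2$. \emph{We
always regard $B$ as an $A$-algebra via $t$.} It is smooth, so it is flat and
finitely presented.

Let $\sF$ be a quasi-coherent sheaf on $X$ and put $M=\Gamma(U,p^*\sF)$.
Pull-back along $s$, followed by the identification given by the
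$2$-isomorphism $ps\cong pt$, defines an additive map
\[
\rho\colon M\longrightarrow \Gamma(V,s^*p^*\sF)\cong\Gamma(V,t^*p^*\sF)
=M\otimes_A B.
\]
We call a submodule $E\subseteq M$ \emph{invariant} if $E=\Gamma(U,p^*\sE)$ for
a quasi-coherent subsheaf $\sE\subseteq\sF$. Since $\rho$ is natural in $\sF$,
\begin{equation}\label{E:invariant}
\rho(E)\subseteq E\otimes_A B\qquad\text{for every invariant $E\subseteq M$.}
\end{equation}
\end{notation}

\begin{lemma}[{Serre; cf.\ \cite[\S1]{Ser}, \cite[Prop.~15.4]{LMB}}]\label{L:maximal}
For every submodule $H\subseteq M$, the subset $\rho^{-1}(H\otimes_A B)$ is an
invariant submodule of $M$ that is contained in $H$.
\end{lemma}
\begin{proof}
Let $\sG$ be the quasi-coherent sheaf on $U$ associated to $M/H$. The quotient
map $p^*\sF\to\sG$ is adjoint to a map $\sF\to p_*\sG$ of quasi-coherent
sheaves. Let $\sE$ be its kernel and put $E=\Gamma(U,p^*\sE)$. The composition
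$p^*\sE\to p^*\sF\to\sG$ is adjoint to the zero map, so $E\subseteq H$.

By flatness of $p$ and flat base change, $E$ is the kernel of
\[
M\longrightarrow \Gamma(U,p^*p_*\sG)=\Gamma(R,\pr_2^*\sG).
\]
This map sends $m$ to the image of $\pr_1^*m$ under
$\pr_1^*p^*\sF\cong\pr_2^*p^*\sF\to\pr_2^*\sG$. As $V\to R$ is an \'etale
covering, this image vanishes if and only if its restriction to $V$ does. That
restriction is the class of $\rho(m)$ in $(M/H)\otimes_A B$. Hence
$E=\rho^{-1}(H\otimes_A B)$.
\end{proof}

If $A$ is noetherian and $H$ is finitely generated, then so is the submodule in
Lemma~\ref{L:maximal}. For general $A$ this is no longer automatic, and we have
to choose $H$ with care.

\section{Approximation by subsheaves of finite type}\label{S:approx}

We keep Notation~\ref{N:setup}. The following proposition is the inductive
step.

\begin{proposition}\label{P:step}
Let $I\subseteq A$ be a finitely generated ideal and let $f\in A$ be such that
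$(B/IB)_f$ is a free $(A/I)_f$-module. Assume that $p^*\sF$ is of finite type
over $D(I)$. Then for every $m\in M$ there is a quasi-coherent subsheaf
$\sE\subseteq\sF$ such that $m\in\Gamma(U,p^*\sE)$ and $p^*\sE$ is of finite
type over $D(I)\cup D(f)$.
\end{proposition}
\begin{proof}
Write $I=(a_1,\dots,a_r)$. Each $M_{a_i}$ is a finitely generated
$A_{a_i}$-module, so there is a finite subset $S\subseteq M$, containing $m$,
such that the submodule $N$ generated by $S$ satisfies $N_{a_i}=M_{a_i}$ for
all $i$. Then $Q=M_f/N_f$ is an $I$-power torsion $A_f$-module. Let $T$ be the
image of $S$ under
\[
M\xrightarrow{\ \rho\ } M\otimes_A B\longrightarrow
Q\otimes_A B=Q\otimes_{A_f}B_f.
\]
Lemma~\ref{L:coefficients}, applied to the $A_f$-algebra $B_f$ and the ideal
$IA_f$, gives a smallest $A_f$-submodule $Q_0\subseteq Q$ with
$T\subseteq Q_0\otimes_A B$, and $Q_0$ is finitely generated.

Let $H\subseteq M$ be the inverse image of $Q_0$. Then $N\subseteq H$ and
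$H_f/N_f=Q_0$, so $H_f$ is a finitely generated $A_f$-module. Tensoring the
exact sequence $0\to H\to M\to Q/Q_0$ with the flat algebra $B$ shows that
$\rho(S)\subseteq H\otimes_A B$. By Lemma~\ref{L:maximal}, the invariant
submodule $E=\rho^{-1}(H\otimes_A B)$ therefore satisfies
\[
m\in N\subseteq E\subseteq H.
\]
Write $E=\Gamma(U,p^*\sE)$ with $\sE\subseteq\sF$ quasi-coherent.

Since $N_{a_i}=M_{a_i}$, we have $E_{a_i}=N_{a_i}$ for all $i$, so $p^*\sE$ is
of finite type over $D(I)$. Since $S\subseteq E$, we have
$\rho(S)\subseteq E\otimes_A B$ by~\eqref{E:invariant}, and hence
$T\subseteq (E_f/N_f)\otimes_A B$. The minimality of $Q_0=H_f/N_f$ now gives
$H_f\subseteq E_f$. Thus $E_f=H_f$, and $p^*\sE$ is of finite type over $D(f)$
as well.
\end{proof}

\begin{proof}[Proof of the theorem]
Choose $f_1,\dots,f_n$ and $I_0,\dots,I_n$ for the $A$-algebra $B$ as in
Lemma~\ref{L:strata}. Given $m\in M$, we construct quasi-coherent subsheaves
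\[
\sF=\sF_0\supseteq\sF_1\supseteq\dots\supseteq\sF_n
\]
such that $m\in\Gamma(U,p^*\sF_k)$ and $p^*\sF_k$ is of finite type over
$D(I_k)$. For $k=0$ there is nothing to check, as $D(I_0)$ is empty. For
$k\geq 1$, we obtain $\sF_k$ by applying Proposition~\ref{P:step} to the sheaf
$\sF_{k-1}$, the ideal $I_{k-1}$ and the element $f_k$. Since $D(I_n)=U$, the
sheaf $\sF_n$ is of finite type.

The quasi-coherent subsheaves of finite type of $\sF$ are closed under finite
sums, so they form a directed system. Let $\sF'$ be their union. We have shown
that every $m\in M$ is a section of $p^*\sF'$. Thus $p^*(\sF/\sF')=0$, and so
$\sF'=\sF$.
\end{proof}

The applications in~\cite[\S8]{Ryd16} now follow as before. We end with the
extension of subsheaves from an open substack. For schemes, this is the usual
route to the theorem~\cite[\S6.9]{EGAI}. Here it comes out as a consequence, by
the standard argument.

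\begin{corollary}
Let $j\colon W\to X$ be a quasi-compact open immersion. Every quasi-coherent
subsheaf $\sG\subseteq\sF|_W$ of finite type is the restriction of a
quasi-coherent subsheaf of finite type of $\sF$.
\end{corollary}
\begin{proof}
The kernel of $\sF\to j_*(\sF|_W/\sG)$ is quasi-coherent and restricts to
$\sG$. Write it as the directed union of its quasi-coherent subsheaves of
finite type. Since $W$ is quasi-compact and $\sG$ is of finite type, one of
them restricts to $\sG$.
\end{proof}

\end{document}
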